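\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{Small polynomials for log-concave measures\\ with hyperoctahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\maketitle

\begin{abstract}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$ that is invariant under the hyperoctahedral group, and let $f$ be a homogeneous polynomial of degree $d$ whose coefficients have square sum 1. Glazer and Mikulincer conjectured that $\int f^2\,d\mu$ is bounded below by a positive constant depending on $d$ alone.

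We show that the conjecture fails for every $d\geq 4$, and we find the correct bound. For each fixed $d$, the infimum of $\int f^2\,d\mu$ has order $n^{-\fl{d/4}}$. The infimum of the variance has the same order, except that for $d=2$ its order is $n^{-1}$. A dimension-free bound does hold modulo the ideal generated by the invariants of the group. If either the homogeneity of $f$ or the permutation symmetry of $\mu$ is dropped, the sharp order becomes $n^{-\fl{d/2}}$.

The lower bounds rest on a reduction to polynomials in a number of variables that does not depend on $n$. It is modeled on Bajnok's treatment of fully symmetric Euclidean designs. The counterexample is the uniform measure on the intersection of an $\ell_2$-ball and an $\ell_4$-ball.
\end{abstract}

\section{Introduction}

This paper asks how small a polynomial with large coefficients can be on a highly symmetric convex body. We begin with the notation and the earlier work.

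Write $\mathrm{Pol}_d(\R^n)$ for the real polynomials of degree at most $d$, and $\mathrm{Hom}_d(\R^n)$ for the homogeneous polynomials (forms) of degree $d$. The \emph{coefficient norm} of $f=\sum_\alpha a_\alpha x^\alpha$ is
$$[f]=\Big(\sum_\alpha a_\alpha^2\Big)^{1/2}.$$
The homogeneous part of $f$ of degree $d$ is denoted by $f_d$. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ that depends only on $d$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Throughout, $d\geq 1$.

A probability measure $\mu$ on $\R^n$ is \emph{log-concave} if it has a density whose logarithm is concave. It is \emph{isotropic} if it has mean zero and identity covariance. Expectation and variance with respect to $\mu$ are denoted by $\E$ and $\Var$. The \emph{hyperoctahedral group} $H$ consists of all signed permutations of the coordinates. Its invariant polynomials are generated by
$$p_j=x_1^{2j}+\cdots+x_n^{2j}\qquad (j\geq 1).$$

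\begin{defin}
An isotropic log-concave measure on $\R^n$ is \textup{\textbf{unconditional}} if it is invariant under all sign changes of the coordinates, and \textup{\textbf{fully symmetric}} if it is invariant under $H$. We denote these two classes by ${\cal U}_n$ and ${\cal S}_n$.
\end{defin}

Carbery and Wright \cite[Theorem 8]{CW} proved that, for every log-concave $\mu$, every nonzero $f\in\mathrm{Pol}_d(\R^n)$, and every $\varepsilon>0$,
\begin{equation}\label{CW}
\mu\big\{|f|\leq \varepsilon\,(\E f^2)^{1/2}\big\}\lesssim \varepsilon^{1/d}.
\end{equation}
To turn (\ref{CW}) into an estimate in terms of the coefficients of $f$, one needs a lower bound for $\E f^2$ or $\Var f$. Glazer and Mikulincer \cite{GM1} obtained $\Var f\gtrsim[f_d]^2$ for isotropic log-concave product measures. Such a bound cannot hold in general: on the isotropic Euclidean ball, $p_1$ has bounded variance although $[p_1]^2=n$. See Kosov \cite{Kos} for a related estimate that fails beyond product measures.

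In \cite{GM2}, Glazer and Mikulincer studied $\ell_p$-balls and, in low degrees, arbitrary fully symmetric measures. The polynomial $p_1$ above has a small variance but a very large mean, so it leaves room for the following statement.

\begin{conj}[Glazer--Mikulincer, {\cite[Conjecture 1.5]{GM2}}]\label{CONJ}
For every $\mu\in{\cal S}_n$ and every $f\in\mathrm{Hom}_d(\R^n)$, we have $\E f^2\gtrsim[f]^2$. In particular, $\Var f\gtrsim [f]^2$ when $d$ is odd.
\end{conj}

We settle this conjecture, and determine the true dependence on the dimension in every degree. Define
$$\lambda(n,d)=\inf\frac{\E f^2}{[f]^2},\qquad v(n,d)=\inf\frac{\Var f}{[f]^2},$$
where both infima run over $\mu\in{\cal S}_n$ and nonzero $f\in\mathrm{Hom}_d(\R^n)$.

\begin{thm}\label{MAIN}
For all $n$ and $d$ we have the following.
\begin{enumerate}
\item $\lambda(n,d)\asymp n^{-\fl{d/4}}$.
\item $v(n,d)\asymp n^{-\fl{d/4}}$ if $d\neq2$, and $v(n,2)\asymp n^{-1}$.
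\end{enumerate}
\end{thm}

The lower bounds are proved in Section 3 and the upper bounds in Section 4. We claim no novelty for $d\leq3$, where the reader should compare \cite{GM2}. Theorem \ref{MAIN} shows that

\begin{itemize}
\item Conjecture \ref{CONJ} holds if and only if $d\leq 3$;
\item the variance has a dimension-free lower bound only for $d=1$ and $d=3$, so the prediction for odd degrees fails from $d=5$ on; and
\item no fixed power of $n$ repairs the conjecture in all degrees.
\end{itemize}

It also gives the scale at which forms become anti-concentrated.

\begin{cor}\label{SMALL}
Let $\kappa=\fl{d/4}$ if $d\neq2$, and $\kappa=1$ if $d=2$. If $\mu\in{\cal S}_n$, $f\in\mathrm{Hom}_d(\R^n)$, and $[f]=1$, then
$$\mu\big\{|f-a|\leq\varepsilon\, n^{-\kappa/2}\big\}\lesssim\varepsilon^{1/d}$$
for all $a\in\R$ and $\varepsilon>0$. The exponent $\kappa$ cannot be lowered.
\end{cor}

Our next result shows that the invariants of $H$ are the only obstruction to a dimension-free bound. Let ${\cal I}$ be the ideal generated by $p_1,p_2,\dots$. For $h\in\mathrm{Hom}_d(\R^n)$, put
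$$[h]_*=\min\{[h-g] \mid g\in{\cal I}\cap\mathrm{Hom}_d(\R^n)\}.$$
Following Steinberg \cite{Ste}, we call $h$ \emph{$H$-harmonic} if $\sum_i\partial_i^{2j}h=0$ for every $j\geq1$.

\begin{thm}\label{IDEAL}
If $\mu\in{\cal S}_n$ and $f\in\mathrm{Pol}_d(\R^n)$, then $\Var f\gtrsim[f_d]_*^2$. In particular, $\Var f\gtrsim[f_d]^2$ whenever $f_d$ is $H$-harmonic.
\end{thm}

We prove Theorem \ref{IDEAL} in Section 3. The exponent $\fl{d/4}$ in Theorem \ref{MAIN} depends on both the homogeneity and the permutation symmetry, as the following shows.

\begin{thm}\label{UNC}
If $\mu\in{\cal U}_n$ and $f\in\mathrm{Pol}_d(\R^n)$, then
$$\Var f\gtrsim n^{-\fl{d/2}}[f_d]^2.$$
This order is attained
\begin{enumerate}
\item by a fully symmetric measure and a polynomial that need not be homogeneous; and
\item by an unconditional measure and a form.
\end{enumerate}
\end{thm}

Our method comes from design theory. Bajnok \cite{Baj} showed that, for a fully symmetric weighted set, the conditions for being a Euclidean design of strength at most 9 reduce to a short list of equations, whatever the dimension. Sign changes dispose of the polynomials that are odd in some variable, and permutations reduce the rest to polynomials in a few coordinates. Here we need the same reduction for an inequality between quadratic forms, rather than for linear equations. It takes the following shape.

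Let $n\geq 3d$ and $m=\fl{d/2}$. Put
$$y=(x_1,\dots,x_d),\qquad q_j=x_{d+1}^{2j}+\cdots+x_n^{2j}\quad(1\leq j\leq m).$$
Give each $y_i$ weight 1 and each $q_j$ weight $2j$.

\begin{thm}\label{RED}
Let $n\geq3d$, and let $V$ be a nonzero $H$-invariant subspace of $\mathrm{Pol}_d(\R^n)$. Let $Q_1$ and $Q_2$ be $H$-invariant quadratic forms on $V$, with $Q_2$ positive definite. Then the maximum of $Q_1/Q_2$ is attained at a polynomial
$$f=F(y,q_1,\dots,q_m),$$
where $F$ has weighted degree at most $d$. If $f$ is a form, then $F$ is weighted homogeneous.
\end{thm}

We prove Theorem \ref{RED} in the next section. Reductions of this kind are also familiar from symmetric sums of squares; see \cite{GP} and \cite{RSST}.

The number 4 in Theorem \ref{MAIN} has the same origin as in \cite{Baj}. It is the lowest degree of an invariant form that is not a multiple of a power of $p_1$. For designs, this is why every orbit of $H$ has strength at least 3 and a single quartic decides strength 5. For measures, it allows $p_2$ and a multiple of $p_1^2$ to cancel.

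\section{Polynomials with few variables}

This section contains the proof of Theorem \ref{RED} and two estimates that we need later. Symmetry leaves only boundedly many variables, and conditioning on the remaining coordinates lets us work in bounded dimension.

\medskip
\emph{Proof of Theorem \ref{RED}.} Let $M$ be the maximum of $Q_1/Q_2$. The form $MQ_2-Q_1$ is positive semidefinite and $H$-invariant, so its null set $E$ is a nonzero $H$-invariant subspace. The group $H$ permutes the monomials up to sign, and therefore preserves the coefficient norm. Hence the orthogonal projection $\pi:\mathrm{Pol}_d(\R^n)\to E$ for this norm commutes with $H$.

Some monomial has a nonzero image under $\pi$. It involves at most $d$ variables, and after a permutation we may assume that these are among $x_1,\dots,x_d$. This monomial is then fixed by all signed permutations of $x_{d+1},\dots,x_n$, and so is its image $f\in E\setminus\{0\}$.

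View $f$ as a polynomial in $y$. Its coefficients are symmetric polynomials in $x_{d+1}^2,\dots,x_n^2$ of degree at most $m$ in these squares. As $n-d\geq m$, they can be written uniquely as polynomials in $q_1,\dots,q_m$, and this representation respects the grading. \hfill$\Box$

\medskip
A monomial of degree at most $d$ factors into two monomials in at most $2^d$ ways. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{PROD}
[gh]^2\leq2^d[g]^2[h]^2\qquad\text{whenever }\deg(gh)\leq d.
\end{equation}

We use the following standard facts; see \cite[Section 5]{LV}.

\begin{prop}\label{LC}
Let $\mu$ be an isotropic log-concave measure on $\R^r$.
\begin{enumerate}
\item Each coordinate has a density bounded by $1$, and its moment of each order $k$ is bounded in terms of $k$ alone.
\item On the ball of radius $1/9$ about the origin, the density of $\mu$ is bounded below by a positive constant depending only on $r$.
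\end{enumerate}
\end{prop}

For $J\subseteq\{1,\dots,n\}$, write $x=(u,z)$, where $u$ collects the coordinates in $J$ and $z$ the others. Let $\mu_z$ be the conditional law of $u$ given $z$.

\begin{lem}\label{COND}
Let $\mu\in{\cal U}_n$ and $1\leq |J|\leq3d$. With probability at least $3/4$ over $z$, we have
$$\int g^2\,d\mu_z\gtrsim[g]^2$$
for all polynomials $g(u)$ of degree at most $d$.
\end{lem}

\emph{Proof.} For almost every $z$, the measure $\mu_z$ is log-concave and invariant under sign changes. It is therefore centered and has a diagonal covariance matrix, with entries $\sigma_i(z)^2$ for $i\in J$.

Put $r=|J|$ and $\eta=1/(28r)$. If $\sigma_i(z)\leq\eta$, then $\mu_z\{|u_i|\leq2\eta\}\geq3/4$ by Chebyshev's inequality. Proposition \ref{LC}, 1 gives $\mu\{|x_i|\leq2\eta\}\leq4\eta$, so the event $\sigma_i\leq\eta$ has probability at most $6\eta$. Since $\E\sigma_i^2=1$, the event $\sigma_i\geq1/\eta$ has probability at most $\eta^2$. Thus, with probability at least $1-7r\eta=3/4$, all the $\sigma_i$ lie between $\eta$ and $1/\eta$.

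For such $z$, apply Proposition \ref{LC}, 2 to the law of $(u_i/\sigma_i)_{i\in J}$. It shows that the density of $\mu_z$ is $\gtrsim1$ on the ball of radius $\eta/9$. On polynomials of degree at most $d$ in $r$ variables, the $L^2$ norm over this ball is equivalent to the coefficient norm. \hfill$\Box$

\medskip
The next proposition is the main estimate. Changing a few coordinates by bounded amounts moves $q_1,\dots,q_m$ independently by bounded amounts. This controls all the Taylor coefficients of $F$ at one point.

\begin{prop}\label{TAYLOR}
Let $d\geq2$, $n\geq3d$, and $\mu\in{\cal U}_n$. Let $f=F(y,q_1,\dots,q_m)$, where $F$ has weighted degree at most $d$. Then there is a point $b\in\R^m$ with
\begin{equation}\label{B}
b_1\gtrsim n,\qquad 0\leq b_j\lesssim n\quad(1\leq j\leq m),
\end{equation}
such that the polynomial $F_b(y,s)=F(y,b+s)$ satisfies $[F_b]^2\lesssim\E f^2$.
\end{prop}

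\emph{Proof.} We may assume that $f\neq0$. Take $J=\{1,\dots,d+m\}$ and write $u=(y,w)$ with $w\in\R^m$. The vector $z$ has $n-d-m\geq n/2$ coordinates. Put
$$b_j(z)=\sum_iz_i^{2j},\qquad s_j(w)=\sum_{i=1}^mw_i^{2j}.$$
Then $f(u,z)=F_{b(z)}(y,s(w))$. Consider the following four events.
\begin{enumerate}
\item The conclusion of Lemma \ref{COND} fails at $z$. This has probability at most $1/4$.
\item $\int f(u,z)^2\,d\mu_z(u)>4\,\E f^2$. This has probability at most $1/4$.
\item $b_j(z)>Cn$ for some $j\leq m$. By Proposition \ref{LC}, 1 and Markov's inequality, this has probability at most $1/8$ for a suitable $C=C(d)$.
\item More than half of the coordinates of $z$ have absolute value at most $1/32$. The expected proportion of such coordinates is at most $1/16$, so this has probability at most $1/8$.
\end{enumerate}
Choose $z$ outside all four events, and let $b=b(z)$. Then (\ref{B}) holds, and
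$$[F_b(y,s(w))]^2\lesssim\E f^2,$$
where the norm is that of a polynomial in $y$ and $w$.

The polynomials $s_1(w),\dots,s_m(w)$ are algebraically independent. So the linear map $G(y,s)\mapsto G(y,s(w))$ is injective on the polynomials of weighted degree at most $d$. This map depends only on $d$, and hence $[F_b]\lesssim[F_b(y,s(w))]$. \hfill$\Box$

\section{Lower bounds}

We now prove Theorem \ref{IDEAL} and the lower bounds in Theorems \ref{MAIN} and \ref{UNC}. If $d=1$, then $\Var f=[f_1]^2$. If $n<3d$, then Lemma \ref{COND} with $J=\{1,\dots,n\}$, applied to $f-\E f$, gives $\Var f\gtrsim[f_d]^2$. So in this section we assume that $d\geq2$ and $n\geq3d$.

\medskip
\emph{Proof of the lower bounds in Theorem \ref{MAIN}.} Apply Theorem \ref{RED} with $V=\mathrm{Hom}_d(\R^n)$, with $Q_1(f)=[f]^2$, and with $Q_2(f)$ equal to $\E f^2$ or $\Var f$. It suffices to consider $f=F(y,q)$ with $F$ weighted homogeneous of degree $d$.

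For any $b$ satisfying (\ref{B}), define
$$g_j=q_j-b_j\,(q_1/b_1)^j\qquad(2\leq j\leq m).$$
The form $g_j$ has degree $2j$. Passing from $q_1,\dots,q_m$ to $q_1/b_1,g_2,\dots,g_m$ is an invertible change of variables that preserves the weights. We can therefore write
\begin{equation}\label{EXP}
f=\sum_{\beta,\alpha}c_{\beta,\alpha}\;y^\beta\,(q_1/b_1)^{k}\,g_2^{\alpha_2}\cdots g_m^{\alpha_m},
\end{equation}
where $k\geq0$ is determined by $\beta$ and $\alpha$ through
\begin{equation}\label{DEG}
|\beta|+2k+\sum_{j=2}^m2j\alpha_j=d.
\end{equation}
Substituting $q_1=b_1$ and $q_j=b_j+s_j$ for $j\geq2$ turns $g_j$ into $s_j$. Hence
$$F_b(y,0,s_2,\dots,s_m)=\sum_{\beta,\alpha}c_{\beta,\alpha}\,y^\beta s^\alpha,$$
and every $c_{\beta,\alpha}$ is a coefficient of $F_b$.

Next we estimate the terms of (\ref{EXP}). We have $[q_j]\leq\sqrt n$. By (\ref{B}) and (\ref{PROD}),
$$[q_1/b_1]\lesssim n^{-1/2},\qquad [g_j]\lesssim n^{1/2}+n^{1-j/2}\lesssim n^{1/2}.$$
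So the term indexed by $(\beta,\alpha)$ has coefficient norm
\begin{equation}\label{TERM}
\lesssim|c_{\beta,\alpha}|\,n^{(|\alpha|-k)/2}.
\end{equation}
Each $g_j$ has degree at least 4, so (\ref{DEG}) gives $|\alpha|\leq\fl{d/4}$. The number of terms is bounded in terms of $d$.

For part 1, take $b$ from Proposition \ref{TAYLOR}. Then $c_{\beta,\alpha}^2\lesssim\E f^2$ for all $\beta$ and $\alpha$, and (\ref{TERM}) yields
$$[f]^2\lesssim n^{\fl{d/4}}\,\E f^2.$$

For part 2, put $\sigma^2=\Var f$, and take $b$ from Proposition \ref{TAYLOR} applied to $f-\E f$. All the coefficients of $F_b$, except perhaps the constant one, are then $\lesssim\sigma$ in absolute value. The terms of (\ref{EXP}) with $(\beta,\alpha)\neq(0,0)$ are thus bounded as before, with $\sigma^2$ in place of $\E f^2$.

The remaining term occurs only for even $d$. It has $k=d/2$ and $c_{0,0}=F(0,b)$. Euler's identity for $F$ at the point $(0,b)$ reads
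$$d\cdot F(0,b)=\sum_{j=1}^m2j\,b_j\,\frac{\partial F}{\partial q_j}(0,b).$$
The derivatives on the right are nonconstant coefficients of $F_b$, so $|c_{0,0}|\lesssim n\sigma$. By (\ref{TERM}), this term has norm $\lesssim n^{1-d/4}\sigma$. That is at most $\sigma$ for $d\geq4$, and equal to $n^{1/2}\sigma$ for $d=2$. Part 2 follows. \hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{IDEAL}.} We may assume that $f$ has no constant term. The polynomials in $\mathrm{Pol}_d(\R^n)$ with this property form an $H$-invariant space. On it, $Q_1(f)=[f_d]_*^2$ and $Q_2(f)=\Var f$ are $H$-invariant quadratic forms, and $Q_2$ is positive definite. By Theorem \ref{RED}, it suffices to consider $f=F(y,q)$.

Let $F^*$ be the part of $F$ of weighted degree $d$, so that $f_d=F^*(y,q)$. Translating the variables $q_j$ and subtracting a constant both leave this part unchanged. So Proposition \ref{TAYLOR}, applied to $f-\E f$, gives $[F^*]^2\lesssim\Var f$.

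Put $t_j(y)=y_1^{2j}+\cdots+y_d^{2j}$. Since $q_j+t_j=p_j\in{\cal I}$, the form $f_d$ is congruent modulo ${\cal I}$ to the form $F^*(y,-t(y))$ of degree $d$. This substitution does not depend on $n$. Therefore
$$[f_d]_*^2\leq[F^*(y,-t(y))]^2\lesssim[F^*]^2\lesssim\Var f.$$

For the last claim, use the inner product $\langle g,h\rangle=g(\partial)h$ on $\mathrm{Hom}_d(\R^n)$. It satisfies $[h]^2\leq\langle h,h\rangle\leq d!\,[h]^2$. An $H$-harmonic form $h$ is orthogonal to every $g\in{\cal I}\cap\mathrm{Hom}_d(\R^n)$, so
$$[h]^2\leq\langle h,h\rangle\leq\langle h-g,h-g\rangle\leq d!\,[h-g]^2.$$
Hence $[h]^2\leq d!\,[h]_*^2$. \hfill$\Box$

\medskip
\emph{Proof of the lower bound in Theorem \ref{UNC}.} Subtracting a constant, we may assume that $\E f=0$. For $S\subseteq\{1,\dots,n\}$, let $f^S$ consist of those terms of $f$ in which exactly the variables indexed by $S$ have odd exponents. As $\mu$ is unconditional, these parts are orthogonal, and $\Var f=\sum_S\E(f^S)^2$.

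Let $a_\alpha x^\alpha$ be a term of $f^S$ of degree $d$, and let $J$ be the set of variables occurring in it. Since $\deg f\leq d$, the coefficient of $u^\alpha$ in $f^S(u,z)$ equals $a_\alpha$ for every $z$. Lemma \ref{COND} gives $\E(f^S)^2\gtrsim a_\alpha^2$.

A monomial of degree $d$ in $f^S$ is $\prod_{i\in S}x_i$ times the square of a monomial of degree $(d-|S|)/2$. There are at most $n^{\fl{d/2}}$ of these. Thus $[(f^S)_d]^2\lesssim n^{\fl{d/2}}\,\E(f^S)^2$, and we sum over $S$. \hfill$\Box$

\section{Extremal measures and other examples}

It remains to show that our bounds are attained. For $s=(s_1,s_2)\in[0,\infty)^2$, consider the $H$-invariant convex set
$$K(s)=\{x\in\R^n\mid p_1(x)\leq s_1,\ p_2(x)\leq s_2\}.$$
We want most of its volume to lie close to both of the bounding hypersurfaces. Intersections of $\ell_p$-balls were studied in \cite{SS}, and the exponential boundary layer for a single constraint of this type is described in \cite{BW}. For our purpose, a maximization argument suffices.

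\begin{prop}\label{BODY}
There are absolute constants $c,C>0$ such that, for every $n$, some $s$ has the following properties.
\begin{enumerate}
\item $cn\leq s_1\leq Cn$ and $0<s_2\leq Cn$.
\item If $X$ is uniform on $K(s)$, then for $j=1,2$ the nonnegative variable $D_j=s_j-p_j(X)$ satisfies $\mathbb{P}(D_j\geq t)\leq e^{-t}$ for all $t\geq0$.
\end{enumerate}
\end{prop}

\emph{Proof.} Let $Z(s)$ be the volume of $K(s)$. Comparison with the Euclidean ball gives $Z(s)\leq(2\pi e\,s_1/n)^{n/2}$. The continuous function $Z(s)e^{-s_1-s_2}$ therefore tends to zero at infinity. Let $s$ be a point where it is largest.

Since $K(n,n)$ contains $[-1,1]^n$, the maximum is at least $2^ne^{-2n}$. Hence $s_1,s_2>0$, and
$$(2\pi e\,s_1/n)^{1/2}\,e^{-(s_1+s_2)/n}\geq2e^{-2}.$$
This bounds $s_1/n$ from below and $(s_1+s_2)/n$ from above, which proves part 1.

For $0\leq t\leq s_1$, maximality gives
$$\mathbb{P}(D_1\geq t)=\frac{Z(s_1-t,s_2)}{Z(s_1,s_2)}\leq e^{-t}.$$
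For $t>s_1$ the probability is zero. The same argument applies to $D_2$. \hfill$\Box$

\medskip
By symmetry, $X$ is centered with covariance $\tau^2I$, where
$$\tau^2=\frac{s_1-\E D_1}{n}.$$
Since $0\leq\E D_1\leq1$, the number $\tau$ lies between two positive absolute constants once $n$ is large. Let $\mu_n\in{\cal S}_n$ be the law of $X/\tau$.

In the proofs below we assume that $n$ is large in terms of $d$. For bounded $n$, the Gaussian measure and the form $x_1^d$ give all the required upper bounds.

\medskip
\emph{Proof of the upper bounds in Theorem \ref{MAIN}.} Put $\gamma=s_2/s_1^2$, so that $0<\gamma\lesssim1/n$, and consider the quartic form
$$g=p_2-\gamma p_1^2.$$
We have $g(X)=-D_2+\gamma D_1(2s_1-D_1)$ and $0\leq D_1\leq s_1$. Hence
$$|g(X)|\leq D_2+\frac{2s_2}{s_1}D_1.$$
By Proposition \ref{BODY}, each moment of $g(X)$ is bounded independently of $n$. Since $g$ is homogeneous, the same holds for the moments of $g$ under $\mu_n$.

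Write $d=4k+r$ with $0\leq r\leq3$, and let
$$f=x_1^r\,g^k\in\mathrm{Hom}_d(\R^n).$$
The Cauchy--Schwarz inequality and Proposition \ref{LC}, 1 give $\E f^2\lesssim1$ under $\mu_n$.

For distinct indices $i_1,\dots,i_k$, the coefficient of $x_{i_1}^4\cdots x_{i_k}^4$ in $p_2^k$ is $k!$. Every other term in the binomial expansion of $g^k$ carries a factor $\gamma$, and contributes $O_d(1/n)$ to this coefficient. For large $n$ we conclude that
$$[f]^2=[g^k]^2\geq\frac14\binom nk\gtrsim n^k.$$
Thus $v(n,d)\leq\lambda(n,d)\lesssim n^{-\fl{d/4}}$.

Finally, $\Var\,p_1\lesssim1$ under $\mu_n$, while $[p_1]^2=n$. So $v(n,2)\lesssim n^{-1}$. \hfill$\Box$

\medskip
\emph{Proof of Corollary \ref{SMALL}.} By Theorem \ref{MAIN}, we have $\E(f-a)^2\geq\Var f\gtrsim n^{-\kappa}$. Now apply (\ref{CW}) to $f-a$.

Conversely, normalize the examples above so that $[f]=1$. They then satisfy $\Var f\lesssim n^{-\kappa}$. By Chebyshev's inequality, $|f-\E f|\lesssim n^{-\kappa/2}$ with probability at least $1/2$. This rules out any smaller exponent. \hfill$\Box$

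\medskip
\emph{Proof of sharpness in Theorem \ref{UNC}.} Write $d=2k+r$ with $r\in\{0,1\}$.

For part 1, take the measure $\mu_n$ and the polynomial $f=x_1^r(p_1-s_1/\tau^2)^k$. The expression in parentheses is distributed as $-D_1/\tau^2$, so $\E f^2\lesssim1$. On the other hand, $[f_d]^2=[p_1^k]^2\geq\binom nk$.

For part 2, let $l=\fl{n/2}$ and take the measure $\mu_l\times\mu_l$. If $n$ is odd, add an independent standard Gaussian coordinate. Let $x'$ and $x''$ be the two blocks of $l$ coordinates, and put
$$f=x_1^r\,(|x'|^2-|x''|^2)^k.$$
Here $|x'|^2-|x''|^2$ is a bounded multiple of the difference of two copies of $D_1$. So again $\E f^2\lesssim1$, while $[f]^2\geq\binom lk$. \hfill$\Box$

\medskip
The table shows, for the first few degrees, the exponent $\theta$ for which the best lower bound has order $n^{-\theta}[f_d]^2$.

$$\begin{array}{||l||c|c|c|c|c|c|c|c|c||}
\hline\hline
d & 1&2&3&4&5&6&7&8&9\\ \hline\hline
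\E f^2,\ \mu\in{\cal S}_n,\ f\text{ a form} & 0&0&0&1&1&1&1&2&2\\ \hline
\Var f,\ \mu\in{\cal S}_n,\ f\text{ a form} & 0&1&0&1&1&1&1&2&2\\ \hline
\Var f,\ \mu\in{\cal S}_n,\ f\text{ arbitrary} & 0&1&1&2&2&3&3&4&4\\ \hline
\Var f,\ \mu\in{\cal U}_n,\ f\text{ a form} & 0&1&1&2&2&3&3&4&4\\ \hline\hline
\end{array}$$

\medskip
\emph{Remarks.} A single sequence of measures $\mu_n$ refutes Conjecture \ref{CONJ} in all degrees $d\geq4$. We have not tried to optimize the dependence of the constants on $d$. We also do not know whether the bound of Theorem \ref{UNC} holds for every isotropic log-concave measure. Our proof of it uses the orthogonality that sign changes provide.

\end{document}
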